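# Termination of the 331 Phase at Finite Tunneling in Double-Layer Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

A double layer at total filling $\nu=1/2$ can support a quantized Hall state of the 331 type, and it was proposed in 1993 that this phase extends to infinitely strong tunneling. Mean-field theory and calculations on small systems have since argued against the proposal. We prove that it fails for the lowest Landau level model with unscreened Coulomb interactions. When the tunneling strength $t$ exceeds a constant $t_*$, independent of the size of the system, the lowest state that is odd under interchange of the layers has excitation energy between $t-t_*$ and $t+t_*$. No assumption is made about the even states, which may be compressible. Since two of the eight 331 ground states on a torus are odd, the 331 phase must end at finite tunneling.

## I. Introduction

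Since the discovery of a quantized Hall plateau at $\nu=1/2$ in double wells and wide single wells [1], there has been a continuing discussion of how the ground state depends on the tunneling $t$ between the layers. At $t=0$ the accepted candidate is the 331 state [2]. At $t=\infty$ all electrons lie in the lowest subband, and the natural candidate for a plateau is the Pfaffian state [3]. Halperin [4] described both as triplet paired states of Chern-Simons fermions, and conjectured that at intermediate layer separations they are the two ends of a single phase.

Ho [5] constructed wavefunctions and a model Hamiltonian which interpolate between the two states. Read and Rezayi [6] showed that this model keeps the degeneracies of the 331 state except at its Pfaffian endpoint, where the gap collapses. They also noted that some of the 331 ground states on a torus are odd under layer exchange. The difference in degeneracy rules out the conjecture in its most literal form, but it leaves open whether the 331 phase survives at every finite $t$, as it does along Ho's path.

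Read and Green [7] found a transition at finite $t$ within BCS mean-field theory, and a transition also appears in the thin torus limit [8]. For Coulomb interactions the evidence is numerical [9–11]. Calculations with up to 24 electrons indicate a transition [10], while a recent study of eight electrons finds a smooth evolution along Ho's path and stresses that overlaps at that size do not identify the phase [11].

In the present paper we prove that the 331 phase of the Coulomb model of Ref. [4] cannot extend beyond a finite tunneling strength. For a fixed number of electrons it is obvious that large $t$ removes all odd states from the bottom of the spectrum. The problem is to find a threshold that does not grow with the system. The recent proofs of the Laughlin gap [12] use an exactly known zero-energy state, and general stability theorems [13] start from a gapped Hamiltonian. Here the limit $t=\infty$ is itself unsolved, and is believed to be gapless for many values of the separation [4].

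The model and the result are stated in Section II. An electrostatic inequality is derived in Section III, and is used in Section IV to bound the propagation of an odd electron in imaginary time. The consequences for the phase diagram are given in Section V.

Three ideas are borrowed. The minimum principle of Section III comes from Lieb's argument for classical Coulomb systems and its extensions [14]. The exponential weights of Section IV are those of Combes and Thomas [15]. The device of singling out some clusters by inclusion and exclusion, and resumming the remainder, is used in work on thermal states [16].

## II. The Double Layer System

We measure lengths in units of the magnetic length $\ell_0$ and energies in units of $e^2/\epsilon\ell_0$. There are $N$ spin-polarized electrons in the lowest Landau level, on a square torus of side $L$, with total filling $\nu=2\pi N/L^2$. The periodic Coulomb potential at height $h$ above a charge is

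$$v_h(r)=\frac{2\pi}{L^2}\Big[\sum_{q\neq0}\frac{e^{-hq}}{q}\,e^{iq\cdot r}-h\Big].\tag{2.1}$$

For $h<h'$, the difference $v_h-v_{h'}$ is the sum over periodic images of the positive function $(r^2+h^2)^{-1/2}-(r^2+h'^2)^{-1/2}$, whose integral is $2\pi(h'-h)$.

For layers at separation $d$, the interactions are $V_{++}=V_{--}=v_0$ and $V_{+-}=v_d$. Put $U=(v_0+v_d)/2$ and $W=(v_0-v_d)/2$, so that $W\ge0$ and $\int W=\pi d$. Up to a constant, the Hamiltonian is the lowest Landau level projection of

$$H=\sum_{i<j}\big[U(r_i-r_j)+W(r_i-r_j)\,\tau_i\tau_j\big]+\sum_iV(r_i)+tN_{\rm o}.\tag{2.2}$$

The layer index $\tau_i=\pm1$ is an operator which interchanges the even and odd subbands, e and o, and $N_{\rm o}$ counts the electrons in the odd subband. We have allowed for an impurity potential $V$ common to the two layers. The model of Ref. [4] has $V=0$.

Although $N_{\rm o}$ is not conserved, the mirror operation

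$$M=(-1)^{N_{\rm o}},\tag{2.3}$$

which interchanges the layers, commutes with $H$. Let $E_\pm$ be the lowest energy with $M=\pm1$, and let $E_0=\min(E_+,E_-)$.

**Theorem.** *Fix $\nu_0<1$, $d_0$ and $\Gamma$. There is a finite $t_*=t_*(\nu_0,d_0,\Gamma)$ such that, for every torus and every $N\ge1$ with $\nu\le\nu_0$, every $d\le d_0$, and every potential with $|V|\le\Gamma$,*

$$t-t_*\;\le\;E_--E_+\;\le\;t+t_*\qquad\text{for all }t>t_*.\tag{2.4}$$

Throughout, $C$ and $c$ denote positive constants that depend only on $\nu_0$, $d_0$ and $\Gamma$. In particular they do not depend on $L$ or $t$. If $L$ is bounded, then $\|H-tN_{\rm o}\|\le C$ and (2.4) is immediate. We therefore assume that $L$ is large.

We shall need some elementary estimates. The kernel $P(r,r')$ of the Landau level projector has Gaussian decay, and $P(r,r)\to1/2\pi$ uniformly as $L\to\infty$. The projected fields satisfy $\{\psi(r),\psi^\dagger(r')\}=P(r,r')$, so they are bounded operators. If $\rho$ is the total density, it follows that

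$$\Big\|\int f(r)\rho(r)\,dr\Big\|\le C\int|f|.\tag{2.5}$$

Next we separate the smooth tail of the interaction. Define

$$b=d_0+1,\qquad u=v_b,\qquad g=U-u,\qquad w(r)=(1+|r|)^{-3},$$

where $|r|$ is the distance on the torus. Then

$$|u|\le C,\qquad|\nabla u(r)|\le\frac{C}{(1+|r|)^2},\qquad|\nabla\nabla u(r+i\xi)|\le Cw(r)\quad(|\xi|\le\tfrac12).\tag{2.6}$$

The first bound follows from (2.1). The third holds because the matrix of second derivatives of $u$ is the absolutely convergent image sum of that of $(r^2+b^2)^{-1/2}$. The second follows by integrating the third from the corner of the unit cell, where $\nabla u=0$ by symmetry.

The differences $V_{\tau\tau'}-u$ are nonnegative and have integrals at most $C$. The function $g$ is the image sum of a planar function which lies between $c(1+r)^{-3}$ and $Cr^{-1}(1+r)^{-2}$. Hence

$$g\ge cw,\qquad g*e^{-|\cdot|}\le Cg.\tag{2.7}$$

## III. Electrons and Fixed Charges

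In Section IV some of the electrons will be treated as distinguishable from the rest. We must first show that only a bounded energy per particle can be gained in this way.

Let us keep $N-k$ electrons and place $k$ classical charges at points $Y=(y_1,\dots,y_k)$, with Hamiltonian

$$H_Y=H+\sum_a\int u(r-y_a)\rho(r)\,dr+\sum_{a<a'}u(y_a-y_{a'}).\tag{3.1}$$

Let $\mathcal E_k$ be the lowest eigenvalue of $H_Y$, minimized over $Y$, so that $\mathcal E_0=E_0$. We shall prove that, for all $t\ge0$ and $0\le k\le N$,

$$\mathcal E_k\ge E_0-Ck.\tag{3.2}$$

It suffices to show that $\mathcal E_{k-1}\le\mathcal E_k+C$. To do so we remove one charge and insert an electron close by. We have to check that there is room for the electron in the even subband, and that it does not meet a large electric field. The second point requires care, since the operator norm of the field can grow as $\ln L$.

Take a minimizing configuration $Y$, with normalized ground state $\Psi$, and choose the origin at $y_1$. The potential due to everything except the first charge is

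$$\phi(y)=\int u(y-r)\rho(r)\,dr+\sum_{a\ge2}u(y-y_a).\tag{3.3}$$

Put $K=H_Y-\mathcal E_k$. Since moving the first charge cannot lower the energy, we have on the space of $N-k$ electrons

$$K\ge0,\qquad K\Psi=0,\qquad K+\phi(y)-\phi(0)\ge0\quad\text{for all }y.\tag{3.4}$$

**Room for an electron.** Take the expectation of the last inequality in $\Psi$, and average $y$ over the plane with the Poisson kernel $(2\pi)^{-1}(1+y^2)^{-3/2}$. The Fourier transform of this kernel is $e^{-q}$, so the average replaces $u$ by $v_{b+1}+2\pi/L^2$. With $G=v_b-v_{b+1}>0$, we obtain

$$\int G(r)\langle\rho(r)\rangle\,dr+\sum_{a\ge2}G(y_a)\le\frac{2\pi(N-1)}{L^2}\le\nu_0.\tag{3.5}$$

This has two consequences. First, the same inequality holds with any of the charges at the origin, and $G(r)\ge c$ for $|r|\le2$. Hence no unit square contains more than $C$ of the charges.

Second, let $\nu_1=(1+\nu_0)/2$. Since $\int G=2\pi$, there is a radius $r_0\le C$ for which $\int_{|r|\le r_0}G\ge2\pi\nu_0/\nu_1$. By (3.5), some point $r_*$ with $|r_*|\le r_0$ has $\langle\rho(r_*)\rangle\le\nu_1/2\pi$. For large $L$, the state

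$$\chi=\psi^\dagger_{\rm e}(r_*)\Psi\quad\text{therefore has}\quad\|\chi\|^2\ge P(r_*,r_*)-\frac{\nu_1}{2\pi}\ge c.\tag{3.6}$$

**The electric field.** Let $F=\nabla\phi(0)$. By (2.5), (2.6) and the bound on the density of the charges,

$$\|\nabla\phi(x)-F\|\le C\ln(2+|x|).$$

Indeed, sources within a distance $2|x|$ of the origin contribute the logarithm, by the bound on $\nabla u$. More distant sources contribute a constant, by the bound on $\nabla\nabla u$. Integrating along the shortest segment from $r$ to $x$ gives

$$\|\phi(x)-\phi(r)-F\cdot(x-r)\|\le C|x-r|\ln(2+|x|+|x-r|).\tag{3.7}$$

If we take $y$ in (3.4) to be a unit vector along the positive or negative $j$ axis, we now find

$$\pm F_j\le K+C.\tag{3.8}$$

We claim that $\zeta=\max_j\|F_j\Psi\|$ is at most $C$. To see this we compute $[K,F_j]$. Up to a constant, $F_j=\int f\rho$ with $f=-\partial_ju$, so that $f$ is bounded and $|\nabla f|\le Cw$. This operator commutes with $N_{\rm o}$.

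An electron in layer $\tau$ sees the operator-valued potential

$$\Phi_\tau(r)=\phi(r)+B_\tau(r),\qquad B_\tau(r)=\sum_{\tau'}\big[(V_{\tau\tau'}-u)*\rho_{\tau'}\big](r)+V(r)+u(r),$$

and $\|B_\tau(r)\|\le C$ by (2.5). With $Q=1-P$, we have the one-particle identities

$$[P\Phi P,PfP]=PfQ\Phi P-P\Phi QfP,\qquad Q\Phi P=[\Phi,P]P.$$

They give $[K,F_j]=A-A^\dagger$, where

$$A=\sum_\tau\int dx\,dr\,dr'\;P(r',x)P(x,r)\,[f(x)-f(r')]\;\psi^\dagger_\tau(r')\,[\Phi_\tau(x)-\Phi_\tau(r)]\,\psi_\tau(r).\tag{3.9}$$

Insert (3.7) in $A\Psi$ and in $A^\dagger\Psi$, and move $F$ to the right of the annihilation operator. The commutator that results is bounded, because $f$ is bounded. We also have

$$|f(x)-f(r')|\le C(1+|x-r'|)^4\,w(x).$$

The Gaussian factors make the integrals over $r$ and $r'$ converge, and we are left with

$$\|[K,F_j]\Psi\|\le C(1+\zeta)\int w(x)\ln(2+|x|)\,dx\le C(1+\zeta).\tag{3.10}$$

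Now choose $j$ with $\|F_j\Psi\|=\zeta$. Since $K\Psi=0$, we have $KF_j\Psi=[K,F_j]\Psi$. The Schwarz inequality associated with (3.8) then yields

$$\zeta^2=\langle\Psi,F_j\,F_j\Psi\rangle\le\langle\Psi,(K+C)\Psi\rangle^{1/2}\langle F_j\Psi,(K+C)F_j\Psi\rangle^{1/2}\le C\,[\zeta(1+\zeta)]^{1/2}.\tag{3.11}$$

Thus $\zeta\le C$, as claimed.

**The trial energy.** Let $H'$ be the Hamiltonian (3.1) with the first charge removed, so that $(H'-\mathcal E_k)\Psi=-\phi(0)\Psi$. The operator $\psi_{\rm e}^\dagger=2^{-1/2}\sum_\tau\psi_\tau^\dagger$ commutes with $N_{\rm o}$. Commuting it through $H'$, we find

$$(H'-\mathcal E_k)\chi=\frac1{\sqrt2}\sum_\tau\int dr\,P(r,r_*)\,\psi^\dagger_\tau(r)\,\big[\phi(r)-\phi(0)+B_\tau(r)-u(r)\big]\Psi.\tag{3.12}$$

By (3.7) and the bound on $\zeta$, the right side has norm at most $C$. Since $\|\chi\|\ge c$, and $\chi$ contains $N-k+1$ electrons, the variational principle gives $\mathcal E_{k-1}\le\mathcal E_k+C$. This proves (3.2).

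## IV. Propagation of Odd Electrons

**Crossing lines.** We work initially with labeled particles, and expand $e^{-\beta H}$ in powers of the terms $W\tau_i\tau_j$. At fixed $N$ the series converges absolutely. Each term is a history, in which the subband labels stay constant except at vertices, where two particles both change subband.

Call a maximal time interval during which a given particle is odd a *segment*. Exactly two segment ends meet at each vertex. The segments therefore join into disjoint unbranched curves, which may run both forward and backward in time. Each curve either closes or has both of its ends on the boundaries $s=0$ and $s=\beta$. We call it a *crossing line* if it has one end on each boundary.

If $M=-1$, the number of ends at $s=0$ is odd, so the number $n_c$ of crossing lines is at least one. In that case $1=\sum_{m\ge1}(-1)^{m-1}\binom{n_c}{m}$. If $\Pi_-$ projects onto $M=-1$, we have

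$$e^{-\beta H}\Pi_-=\sum_{m=1}^N\frac{(-1)^{m-1}}{m!}\,T_m\Pi_-,\tag{4.1}$$

where $T_m$ is the sum over histories with an ordered list of $m$ distinct crossing lines marked.

Follow a marked line from its end at $s=0$, and record the times of its $n\ge0$ vertices in the order in which they are met. With the endpoints, these form a sequence $s_0=0,\,s_1,\dots,s_n,\,s_{n+1}=\beta$. The total duration of the line is

$$\Lambda=\sum_{\alpha=0}^n|s_{\alpha+1}-s_\alpha|\ge\beta.\tag{4.2}$$

For fixed sequences of times, we can sum everything else exactly. Enlarge the internal space of each particle by adding one state $|\alpha\rangle$ for each marked segment $\alpha$. Between marked vertices, the system then evolves with a Hamiltonian $\tilde H$ of the form (2.2), in which $\tau_i$ is set to zero on the new states and each new state has energy $t$. The operations at the special times are as follows.

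* A marked vertex joining consecutive segments $\alpha$ and $\alpha'$ is the operator $-\sum_{i\ne j}W(r_i-r_j)X_i^\alpha X_j^{\alpha'}$. Here $X^\alpha=|\alpha\rangle\langle{\rm e}|$ if the vertex is at the earlier end of segment $\alpha$, and $X^\alpha=|{\rm e}\rangle\langle\alpha|$ if it is at the later end.
* At $s=0$, a line starts with the operator $\sum_i(|\alpha\rangle\langle{\rm o}|)_i$ for its first segment.
* At $s=\beta$, it finishes with $\sum_i(|{\rm o}\rangle\langle\alpha|)_i$ for its last segment.

Expanding this time-ordered product in the $W$ terms of $\tilde H$ produces each marked history exactly once.

All these operators are symmetric in the particles, so we may now restrict to antisymmetric states and use second quantization. Each segment becomes a separate species of fermion, with field $\psi_\alpha$, and contains a single particle during its lifetime. A marked vertex takes the form

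$$-\int dr\,dr'\;W(r-r'):\!X^\alpha(r)X^{\alpha'}(r')\!:,\tag{4.3}$$

where $X^\alpha(r)$ is $\psi_\alpha^\dagger(r)\psi_{\rm e}(r)$ or its adjoint. The boundary operators are $\int\psi^\dagger_\alpha\psi_{\rm o}$ and its adjoint.

**Decay in space.** Fix the positions in all of these integrals. Each segment is then created at a definite point $r_\alpha$ and destroyed at a definite point $r'_\alpha$. We need the amplitude to decay with $|r'_\alpha-r_\alpha|$, since otherwise the vertices would produce additional factors of the area.

The projector $P$ is a sum of magnetic translates of the planar projector $P_\infty$ by lattice vectors $\lambda$, and these translations commute with periodic potentials. By the method of images, we may therefore let each marked particle move in the plane, in the same periodic potentials. We must then sum over the endpoints $r_\alpha'+\lambda$, with coefficients of modulus one.

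Let $R$ be the guiding center of a particle in the plane, and let $|r\rangle=P_\infty(\cdot,r)$. The oscillator algebra gives

$$P_\infty e^{iq\cdot r}P_\infty=e^{-q^2/4}e^{iq\cdot R},\qquad e^{p\cdot R}e^{iq\cdot R}e^{-p\cdot R}=e^{\pm p\wedge q}e^{iq\cdot R},\tag{4.4}$$

$$\langle r|e^{p\cdot R}|r'\rangle=P_\infty(r,r')\exp\Big[\tfrac12p\cdot(r+r')\pm\tfrac i2\,p\wedge(r-r')+\tfrac14p^2\Big].\tag{4.5}$$

The signs will not matter. In particular, $\|e^{p\cdot R}|r\rangle\|\le Ce^{p\cdot r}$ for $|p|\le1$.

For each segment, choose a vector $p_\alpha$ of small length $\kappa$, pointing from its initial point to its final point. Conjugate the evolution by $e^{p_\alpha\cdot R_\alpha}$ during the lifetime of the segment. The two endpoints then supply a factor

$$Ce^{-\kappa|r_\alpha'+\lambda-r_\alpha|},\tag{4.6}$$

and $\tilde H$ is replaced by a non-Hermitian operator $\tilde H_p$. This operator is bounded, because of the Gaussian in (4.4). Since

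$$\|e^{-s\tilde H_p}\|\le\exp\big(-s\inf{\rm Re}\,\tilde H_p\big),$$

we need only a lower bound on its Hermitian part.

Consider the interaction $U=u+g$ of a pair in which at least one particle is marked. By (4.4), conjugation changes $u(r)$ to $u(r+i\xi)$, with $|\xi|\le2\kappa$. The term linear in $\xi$ is the one that involves the long-range electric field. It is purely imaginary, and drops out of the Hermitian part. From (2.6) and (2.7), for $\kappa\le1/4$,

$${\rm Re}\,u(r+i\xi)\ge u(r)-C\kappa^2w(r)\ge u(r)-C\kappa^2g(r).\tag{4.7}$$

For the singular part $g$, let $\Omega$ be a wavefunction in the lowest Landau level, and define $A_p\Omega=e^{-p\cdot r}(e^{p\cdot R}\Omega)$ in the coordinate of each marked member of the pair. The expectation of the conjugated operator is

$$\int g\;\overline{A_p\Omega}\;A_{-p}\Omega.$$

According to (4.5), in each marked coordinate the kernel of $A_{\pm p}$ differs from $P_\infty(r,r')$ by at most $C\kappa e^{-|r-r'|}$. The Schwarz inequality and (2.7) give

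$$\int g\,|A_{\pm p}\Omega-\Omega|^2\le C\kappa^2\int g\,|\Omega|^2.\tag{4.8}$$

The Hermitian part of the conjugated $g$ is thus at least $(1-C\kappa)g$. The same kernel bound shows that the conjugated impurity potential has norm at most $C$.

Now fix $\kappa$, independent of $L$ and $t$, so small that $g$ absorbs both errors. Then every pair interaction that involves a marked particle has Hermitian part at least $u$. Suppose that $k$ marked particles are present, and regard their coordinates as the parameters $Y$ of (3.1). We obtain from (3.2)

$${\rm Re}\,\tilde H_p\ge\mathcal E_k+k(t-C)\ge E_0+k(t-C_1),\tag{4.9}$$

with a fixed constant $C_1$.

**Summation.** The integral of $k$ over time is the sum of the durations $\Lambda$ of the marked lines. The product of the evolution operators is therefore bounded by $e^{-\beta E_0}$, times a factor $e^{-(t-C_1)\Lambda}$ for each line.

Each electron field at a marked vertex or boundary has norm at most $C$. We integrate the positions successively along each line. A segment contributes $C/\kappa^2$, from (4.6) summed over $\lambda$. A vertex contributes $C\int W\le C$. One free position remains, and gives $L^2$. A line with $n$ vertices thus has weight at most

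$$L^2\,C_2^{\,n+1}\,e^{-(t-C_1)\Lambda},\tag{4.10}$$

with a fixed constant $C_2$.

Suppose that $\Delta=t-C_1-4C_2$ is positive. By (4.2),

$$e^{-(t-C_1)\Lambda}\le e^{-\beta\Delta}\prod_{\alpha=0}^{n-1}e^{-4C_2|s_{\alpha+1}-s_\alpha|}.$$

Each time integration gives at most $1/(2C_2)$. The sum over $n$ is then geometric, and the total weight of one line is at most $2C_2L^2e^{-\beta\Delta}$. Substituting in (4.1), we arrive at

$$e^{-\beta E_-}=\|e^{-\beta H}\Pi_-\|\le e^{-\beta E_0}\Big[\exp\big(2C_2L^2e^{-\beta\Delta}\big)-1\Big].\tag{4.11}$$

Letting $\beta\to\infty$ at fixed $L$ gives $E_-\ge E_0+\Delta$. Hence $E_0=E_+$, and the lower bound in (2.4) holds for any $t_*\ge C_1+4C_2$.

**The upper bound.** Averaging over the positions of the charges shows that $\mathcal E_N\le0$, so (3.2) gives $E_0\le CN$. On the other hand, $V_{\tau\tau'}\ge u$, and $u+2\pi b/L^2$ has nonnegative Fourier coefficients. It follows that $H-tN_{\rm o}\ge-CN$. A ground state $\Psi_0$ therefore has $t\langle N_{\rm o}\rangle\le CN$. After increasing $t_*$, we may assume that $\langle N_{\rm o}\rangle\le N/4$.

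Let $I^-=\sum_i(|{\rm o}\rangle\langle{\rm e}|)_i$, and let $I^+$ be its adjoint. Both commute with the $U$ and $V$ terms of $H$, and $[I^+,I^-]=N-2N_{\rm o}$. The states $I^\pm\Psi_0$ are odd, so

$$(E_--E_+)\langle N-2N_{\rm o}\rangle\le\big\langle[I^+,[H,I^-]]\big\rangle\le t\langle N-2N_{\rm o}\rangle+C\Big\langle\sum_{i<j}W(r_i-r_j)\Big\rangle.\tag{4.12}$$

The last term is at most $CN$, by (2.5), while $\langle N-2N_{\rm o}\rangle\ge N/2$. Thus $E_--E_+\le t+C$, which completes the proof of the theorem.

## V. The Phase Diagram

Let us recall how $M$ acts on the 331 states [6]. On a torus, the states of Halperin type $(m,m,n)$ consist of a common Jastrow factor times a theta function of the two centers of mass [17]. They are labeled by

$$\gamma\in\mathsf K^{-1}\mathbb Z^2/\mathbb Z^2,\qquad\mathsf K=\begin{pmatrix}m&n\\n&m\end{pmatrix}.$$

Interchanging the layers interchanges the two components of $\gamma$. For $\gamma=\mathsf K^{-1}(a_1,a_2)$, this changes the label by

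$$\frac{a_1-a_2}{m-n}\,(-1,1).\tag{5.1}$$

If $m-n\ge2$, some labels are moved. Each pair of interchanged states then has one even and one odd combination. For the 331 state there are two such pairs among the eight labels.

We say that the system is in the 331 phase if two conditions hold for all large $L$ with $N$ even. Its eight lowest levels must form a multiplet whose width tends to zero as $L\to\infty$. It must also be possible to deform this multiplet into the 331 states, through mirror-symmetric Hamiltonians, without touching the ninth level. The number of odd states in the multiplet is an integer which varies continuously during such a deformation, so it is constant.

For $t>t_*$, however, every odd state lies at least $t-t_*$ above the ground state. Consequently, *the 331 phase is absent from the entire region $d\le d_0$, $t>t_*$.*

There is a corresponding statement for each finite system. Consider any continuous path in the $(d,t)$ plane, with $d\le d_0$, that leads from a 331 multiplet to a point with $t>t_*$. Either the eighth and ninth levels meet along the path, or the multiplet ends with a width of at least $t-t_*$. In neither case can a narrow, isolated eightfold multiplet persist.

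The quantized Hall phase $C$ in Figure 1 of Ref. [4] must therefore be corrected. Wherever it begins as a 331 phase, it ends at a finite tunneling strength. This conclusion is the same whether the state at stronger tunneling is a Pfaffian, a Fermi sea of transformed fermions, or a crystal, and it is unaffected by a bounded impurity potential common to the layers.

The same reasoning confines every phase with odd states at vanishing excitation energy to $t\le t_*$. This includes all $(m,m,n)$ phases with $m-n\ge2$ and $\nu\le\nu_0$, such as the 330 state at $\nu=2/3$.

At $d=0$ one can say more. Here $W=0$ and $N_{\rm o}$ is conserved. Treating the odd electrons as marked particles in (4.9) shows that any state with $N_{\rm o}=k$ has energy at least $E_0+k(t-C_1)$. This model is equivalent to a single layer with two spin states and Zeeman splitting $t$. A single layer with unscreened Coulomb interactions and $\nu\le\nu_0$ is thus completely polarized above a Zeeman energy that is independent of its size.

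## VI. Conclusion

For the Coulomb double layer, the energy of the lowest mirror-odd state differs from $t$ by a bounded amount at strong tunneling, uniformly in the size of the system. The termination of the 331 phase at finite tunneling, previously inferred from mean-field theory, limiting geometries and small systems, is therefore an exact property of the microscopic model.

We have not evaluated $t_*$. The value given by the proof depends on $d_0$, and should be far above the tunneling strengths at which numerical work places the transition [9, 10]. The argument also does not establish the existence of a 331 or Pfaffian plateau for Coulomb interactions, or determine the order of the transition.
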